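\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}

\def\bproof{\par\noindent{\bf Proof.\enspace}\rm}
\newcommand{\eproof}{\hfill $\bullet$\par\medskip}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\rat}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\scrf}{{\mathcal{F}}}
\newcommand{\scrm}{{\mathcal{M}}}
\newcommand{\val}{{\rm val}}

\title{A short proof of the characterisation of generic rigidity for
2-dimensional point-line frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point-line framework in the plane consists of points and lines, some
pairs of which are held at a fixed distance or angle. Jackson and Owen
determined the rigidity matroid of a generic framework of this kind. We
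give a short proof of their theorem, and of their rank formula, using only
linear algebra and the product rule. The main step shows that all edges of
a circuit turn at the same rate in any infinitesimal motion.
\end{abstract}

\section{Introduction}

A point-line framework is a finite system of points and lines in the plane
subject to constraints of three kinds: the distance between two points,
the distance from a point to a line, and the angle between two lines. Its
point-line graph $G=(V,E)$ has a vertex for each point or line and an edge
for each constraint. The framework is rigid if the constraints allow it to
move only by isometries of the plane. Linearising the constraints gives
the rigidity matrix. For a generic framework, the row matroid
$\scrm_{PL}(G)$ of this matrix depends only on $G$, and its rank decides
rigidity.

When there are no lines we have a bar-joint framework, and the matroid was
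determined by Pollaczek-Geiringer \cite{PG} and Laman \cite{L}: a set of
edges is independent exactly when each of its nonempty subsets $A$ has at
most $2\nu(A)-3$ edges, where $\nu(A)$ counts the vertices incident with
$A$. Other proofs can be found in \cite{LY,ST,T,W}, and \cite{CJJT} is a
recent survey. Jackson and Tanigawa \cite{JT} have just announced a
characterisation for bar-joint frameworks in three dimensions. (We use
nothing from their preprint and have not compared its methods with ours.)

Lines arise naturally in computer aided design \cite{O}, and in their
presence Laman's count no longer suffices. The correct count was found by
Jackson and Owen \cite{JO}. Write $\nu_P(A)$ and $\nu_L(A)$ for the numbers
of points and lines incident with $A\subseteq E$. Their main theorem says
that $F\subseteq E$ is independent in $\scrm_{PL}(G)$ if and only if
$$|A|\leq \sum_{i=1}^k\bigl(2\nu_P(A_i)+\nu_L(A_i)-2\bigr)+\nu_L(A)-1$$
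for every nonempty $A\subseteq F$ and every partition $\{A_1,\ldots,A_k\}$
of $A$. Eftekhari et al.\ \cite{EJ} applied this theorem to frameworks
with collinear joints and with sliders.

The original proof is the only one we know of. It follows a method of
Whiteley \cite{W}. For graphs in which every edge joins a point to a line,
it represents three auxiliary matroids by matrices, using matroid union,
and twice builds a special configuration from a null vector. Other graphs
are reduced to this case by replacing edges with copies of $K_{3,3}$ and
checking that the count is preserved.

We give a direct proof, which needs no auxiliary matroids, special
configurations or graph replacements, and does not assume Laman's theorem.
An infinitesimal motion gives each edge an angular velocity, and we call
the motion a slide if these are all zero. There are two steps.
\begin{itemize}
\item The equations for slides have rank equal to the minimum of the sum
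displayed above. An optimal partition is obtained by grouping the points
which move together in every slide.
\item Every motion of a circuit is a slide plus a rotation. Indeed,
multiplying the row dependency of the circuit, edge by edge, by the
angular velocities gives another dependency, so the angular velocities are
all equal.
\end{itemize}
Both steps come from differentiating a linear system with respect to a
generic coordinate. The theorem then follows by comparing dimensions.

Several of the ingredients are known. The differentiation identity, Lemma
\ref{lem:diff}, is the usual tangency condition for matrices of fixed rank.
In rigidity theory it is the infinitesimal counterpart of Connelly's
result \cite{C} that a stress of a generic framework is a stress of every
equivalent framework, see also \cite{GHT}. Angular velocities of bars
belong to the classical correspondence between motions and parallel
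redrawings \cite{Wchapter}. When every edge joins a point to a line, the
statement of the first step is the planar case of Whiteley's theorem on
parallel redrawings \cite{Wscene}, see also \cite[Lemma 4.3(b)]{JO}. Its
connection with lines of fixed direction is discussed in \cite{EJ}, and
the idea of contracting points which are forced to agree appears in the
work of Streinu and Theran \cite{ST} on direction networks. Our
contribution is the circuit argument of the second step, together with the
observation that the same device proves the first step in a few lines.

Section \ref{sec:def} contains the definitions and two elementary lemmas.
In Section \ref{sec:count} we count the slides and obtain the necessity of
the condition. In Section \ref{sec:main} we prove its sufficiency and
derive the rank formula. These three sections are self-contained. Section
\ref{sec:alg} restates the theorem in the language of matroid union, which
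is the form used in the algorithm of Jackson and Owen.

\section{Definitions and preliminary results}\label{sec:def}

We use the model of \cite{JO}. A {\em point-line graph} is a finite simple
graph $G=(V,E)$ whose vertices are divided into a set $V_P$ of {\em
point-vertices} and a set $V_L$ of {\em line-vertices}. Either set may be
empty. The edges fall into three classes $E_{PP}$, $E_{PL}$, $E_{LL}$
according to the types of their ends. For $A\subseteq E$, let $V_P(A)$ and
$V_L(A)$ be the sets of point-vertices and line-vertices incident with $A$,
and let $\nu_P(A)$ and $\nu_L(A)$ be their sizes.

A {\em point-line framework} $(G,p)$ assigns a point $p_u=(x_u,y_u)$ of
$\R^2$ to each $u\in V_P$ and a line $x=a_vy+b_v$ to each $v\in V_L$. Let
$n_v=(1,-a_v)$ be the normal of this line and write $(x,y)^\perp=(y,-x)$.
The {\em rigidity matrix} $R(G,p)$ is the coefficient matrix of the system
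\begin{align}
(p_u-p_w)\cdot(q_u-q_w)&=0 && (uw\in E_{PP}),\label{eq:PP}\\
n_v\cdot(q_u-\omega_v\,p_u^\perp)-\beta_v&=0
   && (uv\in E_{PL},\ v\in V_L),\label{eq:PL}\\
\omega_v-\omega_{v'}&=0 && (vv'\in E_{LL}),\label{eq:LL}
\end{align}
whose unknowns are a 2-vector $q_u$ for each $u\in V_P$ and two scalars
$\omega_v,\beta_v$ for each $v\in V_L$. This is the matrix of
\cite[Section 2]{JO}. Up to nonzero factors, the left hand sides are the
time derivatives of the squared distance $\|p_u-p_w\|^2$, the signed
distance $(n_v\cdot p_u-b_v)/\|n_v\|$ and the angle
$\tan^{-1}a_v-\tan^{-1}a_{v'}$, written in the variables $q_u=\dot p_u$,
$\omega_v=\dot a_v/(1+a_v^2)$ and $\beta_v=\dot b_v-a_vb_v\omega_v$.

The framework is {\em generic} if the {\em coordinates} $x_u,y_u,a_v$ are
algebraically independent over $\rat$. The row matroid of $R(G,p)$ is then
the {\em rigidity matroid} $\scrm_{PL}(G)$, and we denote its rank function
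by $r_{PL}$. A point-line graph with at least two vertices is {\em rigid}
if $r_{PL}(E)=2|V|-3$. (This agrees with the rigidity of its generic
frameworks under continuous motions by the standard argument of Asimow and
Roth \cite{AR}.)

From now on we fix a generic framework $(G,p)$. The entries of $R(G,p)$ lie
in the field $K$ generated over $\rat$ by the coordinates. Since rank is
unchanged by field extension, we may do all our linear algebra over $K$. By
genericity $K$ is a field of rational functions in the coordinates, so it
has a partial derivative $\partial_t$ for each coordinate $t$. We apply
$\partial_t$ to vectors and matrices entrywise. A {\em dependency} of a
matrix $M$ is a row vector $\sigma$ with $\sigma M=0$.

\begin{lem}\label{lem:diff}
Let $M$ be a matrix over $K$, and let $\sigma,z$ be vectors over $K$ with
$\sigma M=0$ and $Mz=0$. Then $\sigma(\partial_tM)z=0$ for every
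coordinate $t$.
\end{lem}
\bproof Differentiating $Mz=0$ gives $(\partial_tM)z+M(\partial_tz)=0$. Now
multiply on the left by $\sigma$. \eproof

\begin{lem}\label{lem:const}
Suppose that the rows of $M$ are minimally dependent and that
$(\sigma_e)$ is a nonzero dependency of $M$. If $(\lambda_e\sigma_e)$ is
also a dependency, then the scalars $\lambda_e$ are all equal.
\end{lem}
\bproof By minimality, a dependency with a zero entry is zero. Thus no
$\sigma_e$ is zero and, for any fixed row $g$, the dependency
$((\lambda_e-\lambda_g)\sigma_e)$ is zero. \eproof

Let $\emptyset\neq A\subseteq E$. A {\em motion} of $A$ is a solution
$z=(q,\omega,\beta)$ over $K$ of those equations
(\ref{eq:PP})--(\ref{eq:LL}) which are indexed by $A$, in the unknowns
belonging to $V_P(A)\cup V_L(A)$. The motions form a vector space $Z(A)$,
and
\begin{equation}\label{eq:nullity}
r_{PL}(A)=2\nu_P(A)+2\nu_L(A)-\dim Z(A).
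\end{equation}
A motion gives each edge $e\in A$ an {\em angular velocity} $\omega_e\in K$
as follows.
\begin{itemize}
\item If $e=uw\in E_{PP}$, then $\omega_e$ is the unique scalar with
$q_u-q_w=\omega_e(p_u-p_w)^\perp$. It exists by (\ref{eq:PP}).
\item If $e$ is incident with a line-vertex $v$, then $\omega_e=\omega_v$.
This is unambiguous by (\ref{eq:LL}).
\end{itemize}
Each $\omega_e$ depends linearly on the motion. The {\em rotation} $z_0$,
given by $q_u=p_u^\perp$, $\omega_v=1$ and $\beta_v=0$, is a motion in
which every edge has angular velocity $1$.

\section{A count for point-line graphs}\label{sec:count}

Put $f=2\nu_P+\nu_L-2$. Following \cite{JO}, define
$$\rho(A)=\min\left\{\sum_{i=1}^k f(A_i)\;:\;
\{A_1,\ldots,A_k\}\mbox{ is a partition of }A\right\}$$
for $A\subseteq E$, where the parts are nonempty and $\rho(\emptyset)=0$.
Given $g:2^E\to\Z$, we say that $F\subseteq E$ is {\em independent in}
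$\scrm(g)$ if $|A|\leq g(A)$ for all nonempty $A\subseteq F$. The count of
Jackson and Owen is $\scrm_\sharp(G)=\scrm(\rho+\nu_L-1)$. We do not need
to know in advance that this is a matroid.

We first give $\rho$ a geometric meaning. A {\em slide} of $A$ is a motion
in which every edge has angular velocity zero. All $\omega_v$ vanish in a
slide, so we may identify the space $S(A)$ of slides with the space of
solutions $(q,\beta)$ of
\begin{equation}\label{eq:slide}
q_u=q_w\quad(uw\in A\cap E_{PP}),\qquad
n_v\cdot q_u=\beta_v\quad(uv\in A\cap E_{PL}).
\end{equation}

\begin{lem}\label{lem:slide}
Let $\emptyset\neq A\subseteq E$. Then the system (\ref{eq:slide}) has rank
$\rho(A)$. Equivalently, $\dim S(A)=2\nu_P(A)+\nu_L(A)-\rho(A)$.
\end{lem}
\bproof Denote the rank by $s(A)$. For any nonempty $B\subseteq A$ and
$0\neq\tau\in K^2$, the translation $q_u=\tau$, $\beta_v=n_v\cdot\tau$ is a
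slide of $B$. It is nonzero, because $B$ is incident either with a
point-vertex or with two line-vertices, whose normals are linearly
independent. Hence $\dim S(B)\geq 2$ and $s(B)\leq f(B)$. Since rank is
subadditive, $s(A)\leq\rho(A)$.

For the reverse inequality, call $u,w\in V_P(A)$ equivalent if $q_u=q_w$ in
every slide of $A$. Let $U_1,\ldots,U_k$ be the equivalence classes (so
$k=0$ if $V_P(A)=\emptyset$), and let $A_i$ be the set of edges of $A$ with
an end in $U_i$. The two ends of an edge of $A\cap E_{PP}$ are equivalent,
so $V_P(A_i)=U_i$ and the sets $A_i$ partition $A\setminus E_{LL}$. Writing
$(\xi_i,\eta_i)$ for the common value of $q$ on $U_i$, we can identify
$S(A)$ with the solution space of
\begin{equation}\label{eq:contracted}
\xi_i-a_v\eta_i-\beta_v=0\qquad(1\leq i\leq k,\ v\in V_L(A_i)),
\end{equation}
a system in $2k+\nu_L(A)$ unknowns with one equation for each pair $(i,v)$.

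We claim that these equations are linearly independent. Suppose not. Choose
a minimal dependent set $C$ of pairs $(i,v)$ and a nonzero dependency
$(\sigma_{iv})$ of the corresponding rows. With all sums restricted to $C$,
being a dependency means that
\begin{equation}\label{eq:dep}
\sum_v\sigma_{iv}=\sum_v a_v\sigma_{iv}=0\ \mbox{ for each }i,
\qquad \sum_i\sigma_{iv}=0\ \mbox{ for each }v.
\end{equation}
By the last condition, we can fix two pairs $(j,v_0),(l,v_0)\in C$ with
$j\neq l$.

Consider any solution of (\ref{eq:contracted}). Lemma \ref{lem:diff} with
$t=a_v$ gives $\sum_i\eta_i\sigma_{iv}=0$ for each $v$. Thus
$(\eta_i\sigma_{iv})$ satisfies the last condition in (\ref{eq:dep}). It
also satisfies the first two, which have only been multiplied by $\eta_i$.
Lemma \ref{lem:const} now gives $\eta_j=\eta_l$, and the equations indexed
by $(j,v_0)$ and $(l,v_0)$ then give $\xi_j=\xi_l$. As the solution was
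arbitrary, this contradicts the fact that $U_j$ and $U_l$ are different
classes, and proves the claim.

It follows that $\dim S(A)=2k+\nu_L(A)-\sum_i\nu_L(A_i)$, and hence
$$s(A)=2\nu_P(A)-2k+\sum_{i=1}^k\nu_L(A_i)=\sum_{i=1}^kf(A_i).$$
Extend $\{A_1,\ldots,A_k\}$ to a partition of $A$ by making each
$e\in A\cap E_{LL}$ a part on its own. These parts have $f(\{e\})=0$, so
$s(A)\geq\rho(A)$. \eproof

\begin{cor}\label{cor:bound}
Let $\emptyset\neq A\subseteq E$. Then
$$r_{PL}(A)\leq\rho(A)+\nu_L(A)-1.$$
Equality holds if and only if, in each motion of $A$, all edges have the
same angular velocity.
\end{cor}
\bproof All edges have angular velocity $\lambda$ in a motion $z$ if and
only if $z-\lambda z_0$ is a slide. The motions with a common angular
velocity therefore form the subspace $S(A)\oplus Kz_0$ of $Z(A)$. By Lemma
\ref{lem:slide} its dimension is $2\nu_P(A)+\nu_L(A)-\rho(A)+1$. Both
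assertions now follow from (\ref{eq:nullity}). \eproof

\noindent{\bf Example} The graph in \cite[Figure 1]{JO} has three
line-vertices and, for each pair of them, two adjacent point-vertices
joined to both members of the pair. It has $9$ vertices and $15$ edges, and
satisfies Laman's count. In a slide the three values $\beta_v$ can be
chosen freely, and they determine $q$. Adding the rotation gives
$\dim Z(E)\geq 4$. Thus $r_{PL}(E)\leq 14$ and the graph is not rigid.

\section{The generic point-line rigidity matroid}\label{sec:main}

It remains to show that circuits attain the bound in Corollary
\ref{cor:bound}.

\subsection{Circuits and independent sets}

\begin{lem}\label{lem:circuit}
Let $C$ be a circuit of $\scrm_{PL}(G)$ and let $z=(q,\omega,\beta)$ be a
motion of $C$. Then all edges of $C$ have the same angular velocity in $z$.
\end{lem}
\bproof Let $M$ be the matrix of the equations
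(\ref{eq:PP})--(\ref{eq:LL}) for $C$, and let $(\sigma_e)$ be a nonzero
dependency of $M$. By Lemma \ref{lem:const}, it suffices to show that
$(\omega_e\sigma_e)$ is a dependency. We check this on the two columns of
each vertex.

At a line-vertex $v$, every incident edge has $\omega_e=\omega_v$. The two
required equations are therefore those satisfied by $\sigma$, multiplied by
$\omega_v$.

Now let $u$ be a point-vertex. For an edge $e\in C$ incident with $u$, let
$d_e$ be the pair of entries of row $e$ in the columns of $u$. Thus
$d_e=p_u-p_w$ if $e=uw\in E_{PP}$, and $d_e=n_v$ if $e=uv\in E_{PL}$. Take
the gradient of the left hand side of the equation for $e$ with respect to
$(x_u,y_u)$, holding $z$ fixed. In the two cases we obtain
$$q_u-q_w=\omega_e(p_u-p_w)^\perp\qquad\mbox{and}\qquad
\omega_v(-a_v,-1)=\omega_e\,n_v^\perp,$$
so the gradient is always $\omega_ed_e^\perp$. No other row of $M$ involves
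$x_u$ or $y_u$. Lemma \ref{lem:diff}, applied with $t=x_u$ and $t=y_u$, now
gives $\sum_{e\ni u}\sigma_e\omega_ed_e^\perp=0$. Hence
$\sum_{e\ni u}\omega_e\sigma_ed_e=0$, as required. \eproof

We can now prove the main theorem of Jackson and Owen
\cite[Theorem 4.8]{JO}.

\begin{thm}\label{thm:main}
For every point-line graph $G=(V,E)$ we have
$\scrm_{PL}(G)=\scrm_\sharp(G)$. That is, $F\subseteq E$ is independent in
$\scrm_{PL}(G)$ if and only if $|A|\leq\rho(A)+\nu_L(A)-1$ for all nonempty
$A\subseteq F$.
\end{thm}
\bproof If $F$ is independent in $\scrm_{PL}(G)$, then each nonempty
$A\subseteq F$ has $|A|=r_{PL}(A)\leq\rho(A)+\nu_L(A)-1$ by Corollary
\ref{cor:bound}. If $F$ is dependent, then it contains a circuit $C$, and
Lemma \ref{lem:circuit} and Corollary \ref{cor:bound} give
$|C|>r_{PL}(C)=\rho(C)+\nu_L(C)-1$. \eproof

\subsection{The rank function}

The same two results give the rank formula \cite[Theorem 4.9]{JO}. Given a
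partition $\scrf$ of $A\subseteq E$, form a graph on $\scrf$ by joining two
parts whenever they are incident with a common line-vertex. Let
$c_L(\scrf)$ be its number of components, and put
$$\val(\scrf)=\nu_L(A)+\sum_{A_i\in\scrf}
\bigl(2\nu_P(A_i)+\nu_L(A_i)-2\bigr)-c_L(\scrf).$$

\begin{thm}\label{thm:rank}
For every $A\subseteq E$, the rank $r_{PL}(A)$ is the minimum of
$\val(\scrf)$ over all partitions $\scrf$ of $A$.
\end{thm}
\bproof We may assume that $A\neq\emptyset$. Given $\scrf$, merge the parts
in each component of the above graph. This gives $c_L(\scrf)$ sets $D_j$,
no two of which share a line-vertex. By Corollary \ref{cor:bound},
$$r_{PL}(A)\leq\sum_jr_{PL}(D_j)\leq
\sum_j\bigl(\rho(D_j)+\nu_L(D_j)-1\bigr)\leq\val(\scrf).$$

To obtain equality, call two edges of $A$ related if they share a
line-vertex or lie in a common circuit contained in $A$. Let
$B_1,\ldots,B_c$ be the classes of the equivalence relation that this
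generates. Each circuit in $A$ lies in a single class, so
$r_{PL}(A)=\sum_jr_{PL}(B_j)$. In a motion of $B_j$, related edges have the
same angular velocity, either by definition or by Lemma \ref{lem:circuit}.
Hence each $B_j$ attains the bound in Corollary \ref{cor:bound}. Choose a
partition of each $B_j$ which attains $\rho(B_j)$, and let $\scrf$ be the
union of these partitions. No two of the sets $B_j$ share a line-vertex, so
$c_L(\scrf)\geq c$ and
$$r_{PL}(A)=\nu_L(A)+\sum_{j=1}^c\rho(B_j)-c\geq\val(\scrf).$$
This completes the proof. \eproof

In particular, a point-line graph with at least two vertices is rigid if
and only if $\val(\scrf)\geq 2|V|-3$ for every partition $\scrf$ of $E$.
Taking $V_L=\emptyset$ in Theorem \ref{thm:rank} gives the formula of
Lov\'asz and Yemini \cite{LY}, and with it Laman's theorem.

\section{Matroid union and algorithmic implications}\label{sec:alg}

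Jackson and Owen also express $\scrm_\sharp(G)$ through two matroid
operations. The {\em union} $\scrm_1\vee\scrm_2$ of two matroids on $E$ has
as its independent sets the sets $I_1\cup I_2$ with $I_i$ independent in
$\scrm_i$. If $g$ is nondecreasing, submodular and positive on nonempty
sets, they call $\scrm(g-1)$ the {\em Dilworth truncation} of $\scrm(g)$.
To translate Theorem \ref{thm:main} into this language we use a classical
result of Edmonds \cite{E} and of Pym and Perfect \cite{PP}.

\begin{thm}\label{thm:union}
Let $g,h:2^E\to\Z$ be nondecreasing and submodular, with
$g(\emptyset)=h(\emptyset)=0$. Then $\scrm(g)$ and $\scrm(h)$ are matroids,
and $\scrm(g+h)=\scrm(g)\vee\scrm(h)$.
\end{thm}

\begin{cor}\label{cor:union}
The matroid $\scrm_{PL}(G)$ is the Dilworth truncation of
$$\scrm(\rho+\nu_L)=\scrm(2\nu_P+\nu_L-2)\vee\scrm(\nu_L).$$
\end{cor}
\bproof By Lemma \ref{lem:slide}, $\rho(A)$ is the dimension of a sum of
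subspaces, one for each edge of $A$. Hence $\rho$, like $\nu_L$, is
nondecreasing and submodular, and Theorem \ref{thm:union} gives
$\scrm(\rho+\nu_L)=\scrm(\rho)\vee\scrm(\nu_L)$. A set which is independent
in $\scrm(\rho)$ is independent in $\scrm(f)$, since $\rho\leq f$ on
nonempty sets. The converse follows by summing the inequalities
$|A_i|\leq f(A_i)$ over an optimal partition. Thus $\scrm(\rho)=\scrm(f)$.
Finally, $\rho+\nu_L$ has value $2$ on each single edge, and
$\scrm_{PL}(G)=\scrm(\rho+\nu_L-1)$ by Theorem \ref{thm:main}. \eproof

The polynomial algorithm of \cite[Section 5]{JO} computes $r_{PL}$ by
doubling one edge at a time and testing independence in this union. Its
only geometric input is Theorem \ref{thm:main}, so it applies without
change.

\begin{thebibliography}{99}

\bibitem{AR} L. Asimow and B. Roth, The rigidity of graphs, Trans. Amer.
Math. Soc. 245 (1978) 279--289.

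\bibitem{C} R. Connelly, Generic global rigidity, Discrete Comput. Geom. 33
(2005) 549--563.

\bibitem{CJJT} J. Cruickshank, B. Jackson, T. Jord\'an and S. Tanigawa,
Rigidity of graphs and frameworks: a matroid theoretic approach,
arXiv:2508.11636.

\bibitem{E} J. Edmonds, Submodular functions, matroids, and certain
polyhedra, in Combinatorial Structures and their Applications, Gordon and
Breach, New York, 1970, 69--87.

\bibitem{EJ} Y. Eftekhari, B. Jackson, A. Nixon, B. Schulze, S. Tanigawa
and W. Whiteley, Point-hyperplane frameworks, slider joints, and rigidity
preserving transformations, arXiv:1703.06844.

\bibitem{GHT} S. J. Gortler, A. D. Healy and D. P. Thurston, Characterizing
generic global rigidity, Amer. J. Math. 132 (2010) 897--939.

\bibitem{JO} B. Jackson and J. C. Owen, A characterisation of the generic
rigidity of 2-dimensional point-line frameworks, J. Combin. Theory Ser. B
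119 (2016) 96--121. Numbered references are to arXiv:1407.4675.

\bibitem{JT} B. Jackson and S. Tanigawa, A proof of Graver's maximality
conjecture, arXiv:2612.32313.

\bibitem{L} G. Laman, On graphs and rigidity of plane skeletal structures,
J. Engineering Math. 4 (1970) 331--340.

\bibitem{LY} L. Lov\'asz and Y. Yemini, On generic rigidity in the plane,
SIAM J. Algebraic Discrete Methods 3 (1982) 91--98.

\bibitem{O} J. C. Owen, Algebraic solution for geometry from dimensional
constraints, ACM Symposium on Foundations in Solid Modeling (1991)
397--407.

\bibitem{PG} H. Pollaczek-Geiringer, \"Uber die Gliederung ebener
Fachwerke, Z. Angew. Math. Mech. 7 (1927) 58--72.

\bibitem{PP} J. Pym and H. Perfect, Submodular functions and independence
structures, J. Math. Anal. Appl. 30 (1970) 1--31.

\bibitem{ST} I. Streinu and L. Theran, Slider-pinning rigidity: a
Maxwell--Laman-type theorem, Discrete Comput. Geom. 44 (2010) 812--837.

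\bibitem{T} T.-S. Tay, A new proof of Laman's theorem, Graphs Combin. 9
(1993) 365--370.

\bibitem{W} W. Whiteley, The union of matroids and the rigidity of
frameworks, SIAM J. Discrete Math. 1 (1988) 237--255.

\bibitem{Wscene} W. Whiteley, A matroid on hypergraphs, with applications
in scene analysis and geometry, Discrete Comput. Geom. 4 (1989) 75--95.

\bibitem{Wchapter} W. Whiteley, Some matroids from discrete applied
geometry, in Matroid Theory, Contemporary Mathematics 197, American
Mathematical Society, 1996, 171--311.

\end{thebibliography}
\end{document}
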